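\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\act}{\mathit{Act}}
\newcommand{\rate}{\mathbf{R}}
\newcommand{\trans}{\mathbf{P}}
\newcommand{\sched}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\prob}{\mathit{Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\opt}{\mathsf{opt}}
\begin{document}

\title{A Simple Proof of Finite Optimal Control for Time-Bounded
Reachability in CTMDPs and Continuous-Time Markov Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Rabe and Schewe: in a continuous-time
Markov game with a time-bounded reachability objective, both players have
optimal strategies that are deterministic, timed-positional, and switch only
finitely often. Near a given point in time, we let both players update their
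positional strategies at once. The updates must run into a cycle, and the
uniqueness theorem for ordinary differential equations forces every pair of
strategies on this cycle to be locally optimal. The argument needs no order on
strategies, no comparison of higher derivatives, and no error estimates. It
covers the full model, including discrete locations, randomised
history-dependent opponents, and both early and late scheduling.
\end{abstract}

\section{Introduction}

In a continuous-time Markov decision process (CTMDP), a controller selects the
rates at which a system moves between finitely many locations. In a
continuous-time Markov game (CTMG), the locations are divided between two
controllers with opposite aims. The \emph{time-bounded reachability problem}
asks how they should play when one maximises, and the other minimises, the
probability of reaching a goal region before a deadline.

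The best action usually depends on the time that is left, and it can be read
off from differential equations that go back to Bellman~\cite{Bellman}. The
difficulty is to exclude that it changes infinitely often. Rabe and
Schewe~\cite{RS} showed that every CTMG admits \emph{finite} optimal control:
the available time can be cut into finitely many intervals, on each of which
both players use a positional strategy. They first construct a measurable
optimal scheduler for CTMDPs and then make it finite by local strategy
improvement. A transformation of the model adds locations that are left
instantly, and a second, nested improvement argument adds the second player.

For CTMDPs, piecewise constant optimal control goes back to
Miller~\cite{Miller}. He finds the right local strategy by optimising the first
derivative of the value, breaking ties by the second derivative, and so on
(see~\cite{MSS} for a recent account). The same question has been studied for
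piecewise analytic vector fields by Sussmann~\cite{Sussmann}, and for conewise
linear systems by Camlibel, Pang, and Shen~\cite{CPS}, who call the property
\emph{non-Zenoness}. Wu~\cite[Theorem~1.2]{Wu} has a short local argument,
stated for piecewise analytic $C^1$ fields. It determines the order at which
the flow of one piece leaves its polytope, and shows by induction that the true
solution follows this flow to that order.

\paragraph{\bf Contributions.}
We prove the theorem of Rabe and Schewe without ranking strategies and without
tracking orders of derivatives. We evaluate a pair of positional strategies
near a point in time, and let both players switch to the actions that look best
for this evaluation. We do not show that this improves anything, or that it
converges. We only use that a map on a finite set has a cycle. The evaluations
along a cycle solve a system of differential equations that the value of the
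game solves as well, and so they all equal the value. The argument does not
depend on who owns a location or on the direction of time, and one application
of it settles the general case.

To the best of our knowledge, this cycle argument is new. The statement it
proves (Lemma~\ref{lem:cycle}) is essentially the non-Zenoness theorem
of~\cite{CPS}. The analytic local evaluations and the concluding use of
compactness are as in~\cite{RS}, and Lemma~\ref{lem:verify} is the standard
verification argument of stochastic control. The simultaneous update is the
analogue of the policy iteration of Pollatschek and Avi-Itzhak~\cite{PA}, which
need not converge in discounted games~\cite{Wal}. Writing such an update as a
Newton step, as we do in~\eqref{eq:cycle}, is also classical~\cite{Kalaba,PA}.

\paragraph{\bf Structure of the Paper.}
After recalling the model, we show in Section~\ref{sec:optimal} that it is
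optimal to follow Bellman's equations. Section~\ref{sec:finite} contains the
cycle argument and applies it to CTMDPs and to games without discrete
locations. Section~\ref{sec:discrete} derives the full theorem from the same
two lemmas, and Section~\ref{sec:variances} treats early scheduling and
non-absorbing goal regions.

\section{Preliminaries}

We use the model of~\cite{RS}. A \emph{continuous-time Markov game} has
\begin{itemize}
\item a finite set $L$ of locations, divided into \emph{discrete} locations
$L_d$ and \emph{continuous} locations $L_c$, and, independently, into the
locations $L_r$ of the \emph{reachability} player and $L_s$ of the
\emph{safety} player,
\item a finite non-empty set $\act(l)$ of enabled actions for each $l\in L$,
\item rates $\rate(l,a,l')\geq 0$ for $l\in L_c$, $a\in\act(l)$, and $l'\in L$,
\item a distribution $\trans(l,a,\cdot)$ on $L$ for $l\in L_d$ and
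$a\in\act(l)$, and
\item a goal region $G\subseteq L$ and an initial distribution $\nu$ on $L$.
\end{itemize}
The transitions with positive rate or probability form no cycle within $L_d$,
and none of them leaves $G$. A CTMDP is a game with $L_d=\emptyset$ in which
one player owns all locations. We fix a time bound $T\geq 0$ and write $\one_G$
for the indicator function of $G$.

\paragraph{\bf Paths, Schedulers, and Strategies.}
A \emph{timed path} is a finite sequence
\[
 \pi \;=\; l_0\xrightarrow{a_1,\tau_1} l_1 \xrightarrow{a_2,\tau_2}\cdots
 \xrightarrow{a_n,\tau_n} l_n ,
 \qquad 0\leq\tau_1\leq\dots\leq\tau_n\leq T,
\]
where $\tau_i$ is the time at which $l_i$ is entered. A \emph{scheduler}
$\sched$ is a Borel measurable map that assigns a distribution $\sched(\pi,t)$
on $\act(l_n)$ to a timed path $\pi$ and the current time $t$. It may thus
randomise, use the history, and revise its decision while waiting in a location
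(\emph{late} scheduling). Its restrictions to the paths that end in $L_r$ and
in $L_s$ are the \emph{strategies} $\sched_r$ and $\sched_s$ of the two players.

A scheduler is \emph{deterministic} if it never randomises,
\emph{timed-positional} if it depends only on $l_n$ and $t$, and
\emph{positional} if it depends only on $l_n$. The deterministic positional
schedulers form the finite set $\D=\prod_{l\in L}\act(l)$. An element of $\D$
fixes the actions of \emph{both} players.

\paragraph{\bf Cylindrical Schedulers.}
Consider partitions of $[0,T]$ into finitely many intervals
$[0,t_0],(t_0,t_1],\dots,(t_{m-1},t_m]$, where $t_0=0$ is allowed. A scheduler
is \emph{cylindrical} if, for some such partition, it depends on points in time
only through the intervals that contain them. A \emph{step function} is a
function that is constant on each interval of some such partition. The
cylindrical deterministic timed-positional schedulers are therefore the step
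functions $t\mapsto D_t$ from $[0,T]$ to $\D$.

\paragraph{\bf Probability Space.}
A scheduler $\sched$ generates a random play, one transition at a time. Let
$\pi$ be the path so far, and let its last location $l$ be entered at time
$\tau$. If $l$ is discrete, the play moves at time $\tau$ with action $a$ to
$l'$ with probability $\sched(\pi,\tau)(a)\,\trans(l,a,l')$. If $l$ is
continuous, let
\[
 \rho_{a,l'}(u)=\sched(\pi,u)(a)\,\rate(l,a,l')
 \quad\text{and}\quad
 p(u)=\exp\Big(-\int_\tau^u\sum_{a,l'}\rho_{a,l'}(v)\,dv\Big).
\]
The play then moves at time $u\in[\tau,T]$ with action $a$ to $l'$ with density
$p(u)\rho_{a,l'}(u)$, and it ends in $l$ with the remaining probability $p(T)$.
The rates are bounded and at most $|L_d|$ discrete locations occur in a row, so
the play almost surely ends after finitely many transitions.

\paragraph{\bf Time-Bounded Reachability Probability.}
Let $\prob_{\sched_r,\sched_s}(l,t)$ be the probability that the play started
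in $l$ at time $t$ ends in $G$. As $G$ cannot be left, this is the probability
of reaching $G$ by time $T$. Strategies $\sched_r^*$ and $\sched_s^*$ are
\emph{co-optimal} if
\[
 \prob_{\sched_r,\sched_s^*}(l,t)\;\leq\;\prob_{\sched_r^*,\sched_s^*}(l,t)
 \;\leq\;\prob_{\sched_r^*,\sched_s}(l,t)
\]
holds for all strategies $\sched_r$ and $\sched_s$, all $l\in L$, and all
$t\in[0,T]$. Averaging over $l$ at $t=0$ shows that they form a Nash
equilibrium for every $\nu$.%
\footnote{In~\cite{RS}, measurable schedulers are introduced as limits of
Cauchy sequences of cylindrical ones, with the limit of the reachability
probabilities. Cylindrical strategies are Borel measurable, and a non-strict
bound against all cylindrical counter strategies passes to their limits. Our
results therefore hold for that definition, too.}

\paragraph{\bf Tools.}
Beyond basic probability and calculus, we use two textbook facts.
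\begin{itemize}
\item \emph{Picard--Lindel\"of.} If $H:\R^N\to\R^N$ is Lipschitz continuous,
then the problem $\dot z=H(z)$, $z(t)=z_0$ has exactly one solution on every
interval that contains $t$, and this solution is continuously differentiable.
\item \emph{Identity theorem.} An analytic function $\R\to\R$ vanishes
identically or has only isolated zeros.
\end{itemize}

\section{Optimal Scheduling in CTMDPs and Games}
\label{sec:optimal}

Given a vector $z\in\R^L$ of values, we rate an action $a\in\act(l)$ by the
linear function
\[
 q_{l,a}(z)=
 \begin{cases}
  \sum_{l'}\rate(l,a,l')\,(z_{l'}-z_l) & \text{if } l\in L_c,\\[2pt]
  \sum_{l'}\trans(l,a,l')\,z_{l'}      & \text{if } l\in L_d.
 \end{cases}
\]
We write $\opt_a$ for the maximum over $\act(l)$ if $l\in L_r$ and for the
minimum if $l\in L_s$. We call $D\in\D$ \emph{greedy for $z$} if
$q_{l,D(l)}(z)=\opt_a q_{l,a}(z)$ for all $l\in L$. Every $z$ has a greedy $D$.
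Bellman's equations for a continuous function $f:[0,T]\to\R^L$ are
\begin{align}
 -\dot f_l(t)&=\opt_a q_{l,a}(f(t)), \quad f_l(T)=\one_G(l)
   &&\text{for } l\in L_c, \label{eq:cont}\\
 f_l(t)&=\opt_a q_{l,a}(f(t)) &&\text{for } l\in L_d. \label{eq:disc}
\end{align}

\begin{lemma}\label{lem:verify}
Let $f$ solve \eqref{eq:cont} and \eqref{eq:disc}, and let $t\mapsto D_t$ be a
step function such that $D_t$ is greedy for $f(t)$ for all $t\in[0,T]$. Then
the two strategies of this scheduler are co-optimal.
\end{lemma}

\begin{proof}
Let the safety player follow $t\mapsto D_t$, let the reachability player use
any strategy, and call the resulting scheduler $\sched$. Every action $a$ to
which $\sched$ gives positive probability in a location $l$ at a time $u$
satisfies
\begin{equation}\label{eq:ineq}
 q_{l,a}(f(u))\;\leq\;\opt_b q_{l,b}(f(u)),
\end{equation}
because $\opt$ is a maximum on $L_r$ and $a$ attains it on $L_s$.

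Consider the play from $l_0$ at time $\tau_0$, and let $N$ be its number of
transitions. Set $X_n=f_{l_n}(\tau_n)$ for $n\leq N$ and $X_n=\one_G(l_N)$ for
$n>N$. We claim that $\E[X_{n+1}]\leq\E[X_n]$. If $N<n$, then $X_{n+1}=X_n$.
Otherwise we condition on the path $\pi$ of the first $n$ transitions and write
$l=l_n$ and $\tau=\tau_n$. For discrete $l$, \eqref{eq:ineq} and
\eqref{eq:disc} give
\[
 \E[X_{n+1}\mid\pi]=\sum_a\sched(\pi,\tau)(a)\,q_{l,a}(f(\tau))\leq f_l(\tau).
\]
For continuous $l$, the function $p$ is absolutely continuous, with $p(\tau)=1$
and $\dot p=-p\sum_{a,l'}\rho_{a,l'}$ almost everywhere. Integrating the
derivative of $pf_l$, and then using \eqref{eq:ineq} and \eqref{eq:cont}, we get
\begin{align*}
 \E[X_{n+1}\mid\pi]
 &=p(T)f_l(T)+\int_\tau^T p(u)\sum_{a,l'}\rho_{a,l'}(u)f_{l'}(u)\,du\\
 &=f_l(\tau)+\int_\tau^T p(u)\Big(\dot f_l(u)
   +\sum_a\sched(\pi,u)(a)\,q_{l,a}(f(u))\Big)du\;\leq\; f_l(\tau).
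\end{align*}
This proves the claim. The $X_n$ are uniformly bounded and converge almost
surely to $\one_G(l_N)$. The reachability probability is therefore
$\lim_n\E[X_n]\leq X_0=f_{l_0}(\tau_0)$.

If instead the reachability player follows $t\mapsto D_t$, then \eqref{eq:ineq}
and the inequalities derived from it are reversed. Both players thus guarantee
the same value $f_{l_0}(\tau_0)$. \qed
\end{proof}

\section{Finite Optimal Control}
\label{sec:finite}

It remains to find a greedy step function. We only need that the right-hand
side of Bellman's equations is Lipschitz continuous and consists of finitely
many linear pieces. By a \emph{polyhedron} we mean a set defined by finitely
many inequalities $h(x)\geq0$ with affine $h$. The polyhedra below may overlap
or have empty interior.

\begin{lemma}\label{lem:cycle}
Let $F:\R^n\to\R^n$ be Lipschitz continuous. Suppose that finitely many
polyhedra $C_D$, $D\in\D$, cover $\R^n$, and that there are matrices $A_D$ with
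$F(x)=A_Dx$ for $x\in C_D$. Then, for every solution $f:\R\to\R^n$ of
$\dot f=F(f)$, there is a step function $t\mapsto D_t$ with $f(t)\in C_{D_t}$
for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Fix a time $t$. For each $D\in\D$, let $y_D(u)=e^{(u-t)A_D}f(t)$ be the
solution of $\dot y=A_Dy$ that agrees with $f$ at $t$. The finitely many
functions $h(y_D(u))$, where $h$ ranges over the inequalities of all polyhedra,
are analytic. For some $\varepsilon>0$, each of them therefore has constant
sign (possibly zero) on $(t-\varepsilon,t)$ and on $(t,t+\varepsilon)$. Let $J$
be either $[t-\varepsilon,t]$ or $[t,t+\varepsilon]$. A polyhedron that contains
the value of $y_D$ at the midpoint of $J$ then contains all of $y_D(J)$. So we
can choose, for every $D$, a successor $D'\in\D$ with $y_D(J)\subseteq C_{D'}$.

As $\D$ is finite, the map $D\mapsto D'$ has a cycle. Number its elements
consecutively modulo its length $k$, and write $y_i$, $A_i$, and $C_i$ for
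their curves, matrices, and polyhedra. Since $y_{i-1}(J)\subseteq C_i$, we have
$F(y_{i-1})=A_iy_{i-1}$ on $J$. There we can rewrite $\dot y_i=A_iy_i$ as
\begin{equation}\label{eq:cycle}
 \dot y_i=F(y_{i-1})+A_i\,(y_i-y_{i-1}),\qquad y_i(t)=f(t)
 \qquad (i\in\mathbb{Z}/k\mathbb{Z}).
\end{equation}
This is an initial value problem for the tuple $(y_1,\dots,y_k)$ with a
Lipschitz continuous right-hand side. The tuple $(f,\dots,f)$ solves it as
well. By uniqueness, $f=y_0$ on $J$, and hence $f(J)\subseteq C_1$.

Every $t$ thus has an environment $(t-\varepsilon,t+\varepsilon)$ such that $f$
stays in a single polyhedron on each of its two closed halves. Finitely many of
these environments cover $[0,T]$. If we cut $[0,T]$ at their centres and
endpoints, then each piece lies in one of the closed halves, which provides the
step function. \qed
\end{proof}

In a game, $y_D$ is the local evaluation of the pair $D$ of positional
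strategies, and $D'$ is the pair that is greedy for this evaluation. Without
discrete locations, the translation is immediate.

\begin{theorem}\label{thm:continuous}
Every CTMG without discrete locations has cylindrical deterministic
timed-positional co-optimal strategies. In particular, every CTMDP has
schedulers of this form that maximise, respectively minimise, the time-bounded
reachability probability.
\end{theorem}

\begin{proof}
For $x\in\R^L$, let $F(x)_l=-\opt_a q_{l,a}(x)$ and
$(A_Dx)_l=-q_{l,D(l)}(x)$, and let $C_D$ be the set of vectors for which $D$ is
greedy. As the $q_{l,a}$ are linear, the hypotheses of Lemma~\ref{lem:cycle}
hold. We apply it to the solution of $\dot f=F(f)$ with $f(T)=\one_G$ and
conclude by Lemma~\ref{lem:verify}. \qed
\end{proof}

\section{Discrete Locations}
\label{sec:discrete}

The values of the discrete locations are piecewise linear functions of the
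values of the continuous ones. After substituting them, we can apply the same
two lemmas and obtain the main theorem of~\cite{RS}.

\begin{theorem}\label{thm:main}
In every continuous-time Markov game, the reachability player and the safety
player have co-optimal strategies that are cylindrical, deterministic, and
timed-positional.
\end{theorem}

\begin{proof}
We extend a vector $x\in\R^{L_c}$ to vectors $\hat x\in\R^L$ and, for $D\in\D$,
$x^D\in\R^L$ by the recursions
\[
 \hat x_l=\opt_a q_{l,a}(\hat x)
 \qquad\text{and}\qquad
 x^D_l=q_{l,D(l)}(x^D)\qquad\text{for } l\in L_d .
\]
There are no cycles within $L_d$, so each recursion has a unique solution,
found by evaluating every location after its successors. The map $x\mapsto x^D$
is linear. The map $x\mapsto\hat x$ is Lipschitz continuous, being composed of
finitely many linear maps, maxima, and minima. If $D$ is greedy for one of
$\hat x$ and $x^D$, then this vector satisfies both recursions, and so
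$\hat x=x^D$. Hence
\[
 C_D:=\{x\mid D\text{ is greedy for }\hat x\}
     =\{x\mid D\text{ is greedy for }x^D\}.
\]
By the first description these sets cover $\R^{L_c}$, and by the second they
are polyhedra. On $C_D$, the Lipschitz continuous map $F$ and the linear map
$A_D$ given by
\[
 F(x)_l=-\opt_a q_{l,a}(\hat x)
 \qquad\text{and}\qquad
 (A_Dx)_l=-q_{l,D(l)}(x^D)\qquad\text{for } l\in L_c
\]
coincide.

Let $g$ solve $\dot g=F(g)$ with $g_l(T)=\one_G(l)$ for $l\in L_c$. Then
$f(t)=\widehat{g(t)}$ solves \eqref{eq:cont} and \eqref{eq:disc}.
Lemma~\ref{lem:cycle} provides a step function with $g(t)\in C_{D_t}$, that is,
with $D_t$ greedy for $f(t)$, for all $t\in[0,T]$. By Lemma~\ref{lem:verify},
its two strategies are co-optimal. \qed
\end{proof}

\section{Variances}
\label{sec:variances}

The two extensions of the theorem given in~\cite{RS} follow as well.

\paragraph{Early Schedulers.}
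An early scheduler commits to an action when it enters a location. We use the
encoding from~\cite{RS}. Every continuous location $l$ becomes a discrete
location with the same owner, in which each $a\in\act(l)$ leads with
probability $1$ to a new continuous location $l^a$. The only action of $l^a$ is
$a$, its rates are $\rate(l,a,\cdot)$, and it is a goal location if and only if
$l$ is. No cycle of discrete locations arises, because the new discrete
locations have only continuous successors. The strategies and plays of the new
game correspond to the early strategies and their plays in the old one. By
Theorem~\ref{thm:main}, there are thus deterministic co-optimal early
strategies that depend only on the location and on which of finitely many
intervals contains the time of entry.

\paragraph{Non-Absorbing Goal Regions.}
We used that $G$ cannot be left only to identify reaching $G$ with ending in
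$G$. Without this assumption, the same proof establishes
Theorem~\ref{thm:main} for the objective of being in $G$ at time $T$.

\end{document}
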